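\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,enumerate,tikz}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[lemma]{Question}

\newcommand*{\abs}[1]{\lvert #1\rvert}

\title{Recognising triangulations from boundary distances\\ is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}We show that it is NP-complete to decide whether a given list of numbers is the list of graph distances between the boundary vertices of a plane graph with simple closed boundary. This answers a question of Haslegrave. The problem remains NP-complete for disc triangulations whose internal vertices have degree at least $5$, so the known polynomial-time algorithm for degree at least $6$ is best possible unless $\mathrm{P}=\mathrm{NP}$. For discs whose faces all have length $p$, it is NP-complete when $p$ is odd and polynomial when $p$ is even. We also show that no condition on boundedly many vertices characterises boundary distances, although the four-point condition does so up to an additive error of $O(\log^{3/2}n)$.
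\end{abstract}

\section{Introduction}\label{sec:intro}
Let $G$ be a \textit{disc}, that is, a finite connected simple plane graph whose outer face is bounded by a cycle. The graph distances between the vertices of this cycle form the \textit{boundary metric} of $G$. Which metrics arise in this way?

Confirming a conjecture of Benjamini, Haslegrave \cite{Has23} proved that a disc triangulation with all internal degrees at least $6$ is determined by its boundary metric. His proof gives a polynomial-time algorithm which decides whether a metric comes from such a triangulation, and constructs the triangulation if it does. Once degree $5$ is allowed, uniqueness fails, but it still makes sense to ask for existence. Haslegrave observed that this is the same as asking for an arbitrary disc, and asked whether it can be decided in polynomial time \cite[Question 5.1]{Has23}. Our main result is that it cannot, unless $\mathrm{P}=\mathrm{NP}$.

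\begin{theorem}\label{main:np}It is NP-complete to decide whether a given metric is the boundary metric of a disc.
\end{theorem}

It follows that we cannot expect to compute even one disc consistent with a given boundary metric. The theorem also tells us exactly where recognition becomes hard, in terms of either vertex degrees or face lengths. A \textit{disc $p$-angulation} is a disc in which every internal face is bounded by a $p$-cycle.

\begin{theorem}\label{main:threshold}Fix integers $\delta$ and $p\geq3$.
\begin{enumerate}[(i)]
\item Recognising the boundary metrics of disc triangulations with all internal degrees at least $\delta$ is NP-complete if $\delta\leq5$, and is possible in polynomial time if $\delta\geq6$.
\item Recognising the boundary metrics of disc $p$-angulations is NP-complete if $p$ is odd, and is possible in polynomial time if $p$ is even.
\end{enumerate}
\end{theorem}
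What is new here is the hardness. The case $\delta\geq6$ is Haslegrave's, and the case of even $p$ follows easily from the classical theory described below.

Two paths in a disc must meet if their ends alternate around the boundary. Hence every boundary metric satisfies the \textit{four-point condition}
\begin{equation}\label{eq:four}
d(p,r)+d(q,s)\leq d(p,q)+d(r,s)\qquad\text{whenever $p,r,q,s$ occur in this cyclic order.}
\end{equation}
An example on eight vertices in \cite{Has23} shows that this is not sufficient. We prove, without any complexity assumption, that no condition of this kind is sufficient, but also that \eqref{eq:four} is never far from being so. By a \textit{metric on a cycle} we mean an integer-valued metric on its vertices in which consecutive vertices are at distance $1$.

\begin{theorem}\label{main:local}For every $k$ there is a metric on a cycle which is not the boundary metric of any disc, although any $k$ of its vertices occur, with the same cyclic order and the same distances, on the boundary of some disc.
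\end{theorem}
\begin{theorem}\label{main:approx}If a metric $d$ on an $n$-cycle satisfies the four-point condition, then this cycle bounds a disc triangulation $G$ such that $d(u,v)\leq d_G(u,v)\leq d(u,v)+O(\log^{3/2}n)$ for all boundary vertices $u,v$.
\end{theorem}

The uniqueness results of \cite{Has23} have been extended to CAT(0) cube complexes \cite{HSTT25,CC24} and to systolic and Helly complexes \cite{BCC25}. Work on existence has mostly allowed edges to have arbitrary real lengths. In that setting the four-point condition is both necessary and sufficient \cite{HLST88,CO20}, and Chen, Pylyavskyy and Tan \cite{CPT26} showed that a realisation with the fewest edges can be found in polynomial time. They also recognise the metrics of weighted outerplanar graphs in polynomial time, and prove an analogue of Theorem \ref{main:local} for that class. Dhar et al.\ \cite{DKKLLW26} recently showed that recognising the metrics of weighted planar graphs is NP-hard when the given points may lie anywhere in the graph.

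The difficulty in Theorem \ref{main:np} has a different source. All the points lie on one face in a known order, and an integer-valued metric satisfying \eqref{eq:four} can always be realised using edges of length $1/2$. The only obstacle is parity. We use the standard description of such a metric by chords of a circle \cite{BD92,CF98}, which also underlies the wall systems of Cossarini \cite{Cos20} and the medial templates of \cite{CPT26}. Each chord contributes $1/2$ to the length of a path crossing it, and shortest paths have to cross one another at integer distance from the boundary. We supply so many chords that this can be arranged at almost every crossing. The few crossings which remain encode the colouring of a hypergraph.

Throughout, $d_G$ denotes graph distance in $G$, and the \textit{arc $pq$} of a circle runs clockwise from $p$ to $q$.

\section{Strands and parity}\label{sec:strands}
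In this section we collect the tools for building discs. We first show that it is enough to prescribe distances between some of the boundary vertices. We then give a parity criterion for these distances to be realised, and finally adjust the face lengths.

\subsection{Terminals}
Let $T$ be a set of at least three points of a circle, called \textit{terminals}. The open arcs between consecutive terminals are \textit{gaps}. A disc $G$ \textit{realises} an integer-valued metric $d$ on $T$ if the boundary of $G$ contains $T$, in the given cyclic order, and $d_G$ agrees with $d$ on $T$.

Form a cycle $C$ by replacing each gap $pq$ with a path of $d(p,q)$ edges. Join each pair $u,v$ of terminals by an additional edge of length $d(u,v)$, and let $d^*$ be the resulting shortest-path metric on $V(C)$. This is a metric on the cycle $C$ which extends $d$.

\begin{lemma}\label{lem:cycle}The metric $d$ is realised by a disc if and only if $d^*$ is the boundary metric of a disc. Any disc with boundary metric $d^*$ has boundary $C$.
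\end{lemma}
\begin{proof}Given a disc realising $d$, draw $C$ in its outer face so that they meet exactly in $T$, and delete the inner of any two parallel edges. A path between vertices of $C$ consists of sections of $C$ and paths between terminals in the original disc, so the new disc has boundary metric $d^*$.

Conversely, suppose a disc has boundary metric $d^*$. Consecutive vertices of $C$ are at distance $1$, so $C$ is a Hamilton cycle of the graph induced by the boundary vertices. This graph is outerplanar, so has only one Hamilton cycle (compare \cite[Lemma 1.3]{Has23}). Thus $C$ is the boundary, and the disc realises $d$.
\end{proof}

\subsection{Drawing strands}
A \textit{strand} is an unordered pair of distinct gaps, called its \textit{ends}. It divides the terminals into two intervals, and we say that it \textit{separates} two terminals, or \textit{crosses} the chord joining them, if they lie in different intervals. A \textit{strand system} is a multiset $S$ of strands in which every gap is an end an even number of times. We define
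\[d_S(u,v)=\tfrac12\,\abs{\{\text{strands of $S$ separating $u$ and $v$}\}}.\]
This is an integer, because the arc $uv$ contains an even number of ends. It satisfies the triangle inequality, so is a metric provided it is positive on distinct terminals.

Let $p,r,q,s$ be terminals in clockwise order, where we allow $r=q$ or $s=p$. Write $N(pr,qs)$ for the number of strands with one end in the arc $pr$ and the other in the arc $qs$. Then
\begin{equation}\label{eq:count}
N(pr,qs)=d_S(p,q)+d_S(r,s)-d_S(r,q)-d_S(s,p),
\end{equation}
since each such strand contributes $1$ to the right-hand side and every other strand contributes $0$. The next lemma is the integer case of the circular decomposition of \cite{BD92,CF98}.

\begin{lemma}\label{lem:decomp}Every integer-valued metric $d$ on $T$ satisfying the four-point condition equals $d_S$ for some strand system $S$.
\end{lemma}
\begin{proof}Give the strand joining the gaps $pr$ and $qs$ the multiplicity $d(p,q)+d(r,s)-d(r,q)-d(s,p)$. This is non-negative by \eqref{eq:four}, or by the triangle inequality if the gaps are adjacent. The sum of these multiplicities over all gaps $pr$ in the arc $uv$ and all gaps $qs$ in the arc $vu$ telescopes to $2d(u,v)$. Taking $u$ and $v$ to be consecutive shows that every gap is an end an even number of times.
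\end{proof}

Now join every pair of terminals by a straight chord, and call a point where two of these chords cross a \textit{node}. A \textit{drawing} of $S$ represents each copy of each strand by a straight chord which joins its two gaps and avoids all nodes. These chords may coincide. A node is \textit{even} if an even number of them separate it from a terminal, and \textit{odd} otherwise. The choice of terminal does not matter, since $d_S$ is integer-valued.

\begin{lemma}\label{lem:draw}Suppose that $d_S$ is a metric and $T'\subseteq T$ has at least three elements. If $S$ has a drawing in which every crossing of two chords between terminals of $T'$ is even, then the restriction of $d_S$ to $T'$ is realised by a disc.

If every strand has even multiplicity, then $d_S$ is realised by a bipartite disc with boundary $C$.
\end{lemma}
\begin{proof}Let $H$ be the plane graph formed by the chords between terminals of $T'$, with vertices at the terminals and crossings. Give each edge length equal to half the number of strands crossing it in the drawing. This is an integer by hypothesis. Any path in $H$ between terminals $u$ and $v$ crosses every strand separating them, and the chord $uv$ crosses these strands once each and no others. So the distance from $u$ to $v$ in $H$ is $d_S(u,v)$.

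The outer boundary of $H$ consists of the chords between consecutive terminals of $T'$, which have positive length. Subdivide the edges of positive length into unit edges and contract those of length $0$. No two boundary vertices are identified, since $d_S$ is a metric. Deleting loops and superfluous parallel edges, while keeping the boundary, gives the required disc.

If all multiplicities are even, take $T'=T$ and draw the strands in coincident pairs. Every node is then even. The length of a cycle of $H$ is the number of times it crosses a pair, which is even, so the disc obtained is bipartite.
\end{proof}

\subsection{Filling faces}
The following extends an observation made for triangulations in \cite{Has23}.

\begin{lemma}\label{lem:fill}Let $G$ be a disc and $p\geq3$. If $p$ is odd or $G$ is bipartite, then $G$ extends to a disc $p$-angulation with the same boundary and the same boundary metric. If $p=3$, we may arrange that all internal degrees are at least $5$.
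\end{lemma}
\begin{proof}Consider an internal face bounded by a closed walk $x_1\cdots x_r$, and draw a new cycle $c_1\cdots c_r$ inside it. If $p=2j$, join each $c_i$ to $x_i$ by a path of length $j-1$. If $p=2j+1$, join each $c_i$ to both $x_i$ and $x_{i+1}$ by paths of length $j$. The faces between the walk and the cycle are $p$-cycles. Mapping $c_i$, and the new vertices on its paths, to $x_i$ takes each edge to an edge or a vertex. Hence no distance between old vertices has changed.

Do this $r$ times, each time inside the previous cycle, and place a new vertex inside the last cycle. If $p$ is odd, join it to every vertex of that cycle by a path of length $j$. If $p$ is even, then so is $r$, and we join it to alternate vertices by paths of length $j-1$. A path between vertices of the original face which passes inside the last cycle has length greater than $r$, so is not a shortest path. Treating every face in this way proves the first statement.

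For the second, glue an icosahedron into each triangle. This changes no distances, adds only vertices of degree $5$, and increases the degree of each corner of the triangle by $3$.
\end{proof}

\section{The reduction}\label{sec:reduction}
In this section we prove Theorem \ref{main:np}. A hypergraph is \textit{$2$-colourable} if its vertices can be coloured red and blue so that every edge receives both colours. Deciding this for $3$-uniform hypergraphs is NP-complete, by a theorem of Lov\'asz \cite{Lov73}. Fix a non-empty $3$-uniform hypergraph $F$ with no isolated vertices.

In Section \ref{sec:sites} we construct a strand system from $F$, and in Section \ref{sec:solutions} we express $2$-colourability as a system of parity constraints. We show in Sections \ref{sec:sound} and \ref{sec:complete} that these constraints can be met exactly when the metric of the strand system is realised by a disc.

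\subsection{Sites, wires and twists}\label{sec:sites}
The terminals are divided into intervals called \textit{sites}. Going clockwise, we have first a site for each vertex of $F$, then a red site for each edge, and then a blue site for each edge. For each edge $e$ and vertex $v\in e$, the site of $v$ will be joined to the red site of $e$ by a red \textit{wire}, and to the blue site of $e$ by a blue wire.

A site with $k$ wires consists of terminals $a,u_1,\ldots,u_k,b$ in clockwise order. The chord $ab$ is its \textit{base}, and $u_1,\ldots,u_k$ are its \textit{inner terminals}. Each wire is a chord between inner terminals of its two sites, and each inner terminal is used by one wire. The wires at a site lead to different sites, so we may attach them in such a way that they do not cross. Thus, if the wire at $u_i$ is $u_iw_i$, then
\[a,u_1,\ldots,u_k,b,w_k,\ldots,w_1\]
occur in clockwise order. In particular, at a vertex site the blue wires come before the red ones. A gap is \textit{inner} if it lies within a site, and \textit{outer} if it lies between two sites.

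Bases and wires are collectively called \textit{lines}; every terminal is on exactly one line. A base and a wire at the same site form a \textit{critical pair}, and their crossing is a \textit{critical node}. The only lines crossing a base are the wires at its site, so no line crosses both members of a critical pair.

Call a strand \textit{neutral} if it does not cross both members of any critical pair. The following strands are neutral.
\begin{enumerate}[(N1)]
\item A strand joining two inner gaps of the same site, or two outer gaps. This crosses no base.
\item A strand joining the two gaps beside a terminal. This crosses only one line.
\item For a wire $pq$, with its ends in either order, the strand joining the gap just after $p$ to the gap just before $q$. This crosses precisely the lines which cross $pq$.
\item An \textit{exit}, by which we mean a strand joining an inner gap of a site to an outer gap without crossing any wire at that site. The only base it crosses is the base of that site.
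\end{enumerate}
Every inner gap has an exit. Indeed, put $u_0=w_0=a$ and $u_{k+1}=w_{k+1}=b$. Then $w_{i+1}$ and $w_i$ lie in different sites, so the arc $w_{i+1}w_i$ contains an outer gap, which we may join to the gap $u_iu_{i+1}$.

The \textit{twist} of a line $pq$ is the strand joining the gap just after $p$ to the gap just after $q$. It crosses $pq$, and apart from this it crosses precisely the lines which cross $pq$. See Figure \ref{fig:site}.

\begin{figure}
\centering
\begin{tikzpicture}
\draw[ultra thick] (0,-3) ++(155:5) arc (155:25:5);
\draw[thick] (-4,0) -- (4,0);
\draw[thick] (-2,1.583) -- (-2,-1.3);
\draw[thick] (0,2) -- (0,-1.3);
\draw[thick] (2,1.583) -- (2,-1.3);
\draw[dashed] (-3.536,0.536) -- (4.26,-0.385);
\draw[dashed] (-1.75,1.684) -- (-2.7,-1.3);
\filldraw (-4,0) circle (0.075) node [anchor=south east] {$a$};
\filldraw (-2,1.583) circle (0.075) node [anchor=south east] {$u_1$};
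\filldraw (0,2) circle (0.075) node [anchor=south] {$u_2$};
\filldraw (2,1.583) circle (0.075) node [anchor=south west] {$u_3$};
\filldraw (4,0) circle (0.075) node [anchor=south west] {$b$};
\foreach \x in {-2,0,2}{\filldraw[fill=white] (\x,0) circle (0.075);}
\end{tikzpicture}
\caption{A site with three wires. Open circles are critical nodes. The dashed chords are a twist of the base and the twist of the first wire.}\label{fig:site}
\end{figure}

For a line $\ell$, set $m(\ell)=2$ if $\ell$ is the base of an edge site, and $m(\ell)=1$ otherwise. For an inner terminal $u$ of a vertex site, set $t(u)=0$ if its wire is blue and $t(u)=1$ if it is red. At each edge site, set $(t(u_1),t(u_2),t(u_3))=(1,0,1)$. Finally, let $K=2\abs{T}^4$. We build $S$ in four steps.
\begin{enumerate}
\item Take $m(\ell)$ copies of the twist of each line $\ell$.
\item Add $K$ copies of every neutral strand.
\item For each inner terminal $u$ with $t(u)=1$, add one strand joining the two gaps beside $u$.
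\item Add an exit from each inner gap which is so far an end an odd number of times. An even number of outer gaps now have this property; pair them up and add a strand joining each pair.
\end{enumerate}
The last step makes $S$ a strand system, and the strands (N2) make $d:=d_S$ a metric.

\begin{lemma}\label{lem:counts}
\begin{enumerate}[(i)]
\item The only strands of $S$ crossing both members of a critical pair are the twists of those two lines. If the lines are $pq$ and $rs$, with $p,r,q,s$ in clockwise order, then $N(pr,qs)=m(pq)$.
\item If $u$ is an inner terminal of a site with base $ab$, then $N(au,ub)\equiv t(u)\pmod 2$.
\end{enumerate}
\end{lemma}
\begin{proof}The strands added in steps 2--4 are neutral. The twist of any other line cannot cross both members of the pair, because that line does not. The twist of $pq$ has its ends in the arcs $pr$ and $qs$, while the twist of $rs$ has its ends in the arcs $rq$ and $sp$. This gives (i). Strands with both ends in the same site are added only in steps 2 and 3, and $K$ is even, giving (ii).
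\end{proof}

\subsection{Parity constraints}\label{sec:solutions}
A \textit{state} assigns to each inner terminal $u$, in a site with base $ab$, integers $x(u)\in\{0,1\}$ and $y(u)\in\{0,\ldots,m(ab)\}$ such that
\begin{enumerate}[(A)]
\item $y(u_1)\geq\cdots\geq y(u_k)$ at every site;
\item $x(u)+x(w)\leq1$ for every wire $uw$.
\end{enumerate}
Informally, $x(u)$ and $y(u)$ count the twists of the wire and of the base, respectively, which pass between $u$ and its critical node. A state is \textit{correct} at a site if
\[x(u)+y(u)\equiv t(u)\pmod2\]
for each inner terminal $u$ of that site. It is a \textit{solution} if it is correct at every site.

\begin{lemma}\label{lem:colour}If there is a solution then $F$ is $2$-colourable. Conversely, for any red--blue colouring of the vertices of $F$ there is a state which is correct at all vertex sites, and at both sites of every edge receiving both colours.
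\end{lemma}
\begin{proof}Call a wire \textit{free} if $x=0$ at its end in a vertex site. In a solution, a free blue wire has $y=0$ at that end, and a free red wire has $y=1$. Since blue wires come first, (A) shows that no vertex site has free wires of both colours. Give each vertex the colour of its free wires, choosing arbitrarily if it has none.

If $x$ vanished at all three inner terminals of an edge site, we would have $y(u_1)=y(u_3)=1$ and $y(u_2)\neq1$, contrary to (A). So $x=1$ at one of them, and by (B) its wire is free. Applying this to the red and blue sites of an edge shows that the edge receives both colours.

For the converse, put $y=1$ throughout the site of each red vertex and $y=0$ throughout the site of each blue vertex, and choose $x$ to make these sites correct. The free wires at a vertex are then those of its own colour. At each site of an edge receiving both colours, choose a free wire, and put $x=1$ at its end and $x=0$ at the other two inner terminals. According as the chosen wire is the first, second or third, let $y$ take the values $(2,2,1)$, $(1,1,1)$ or $(1,0,0)$. At all remaining sites put $x=y=0$.
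\end{proof}

\subsection{From discs to solutions}\label{sec:sound}
A disc realising $d$ does not come with a drawing of $S$, so we recover a state directly from its distances.

\begin{lemma}\label{lem:sound}If $d$ is realised by a disc $G$ then there is a solution.
\end{lemma}
\begin{proof}For each line, fix a shortest path in $G$ between its ends. The paths of a critical pair meet; fix a common vertex for each such pair. For a vertex $z$ and terminals $p,q$, write
\[e_z(p,q)=d_G(p,z)+d_G(z,q)-d(p,q),\]
which is a non-negative integer.

Let $pq$ and $rs$ be a critical pair, with $p,r,q,s$ in clockwise order and common vertex $z$. Either line may be the base. Since $z$ lies on both shortest paths, \eqref{eq:count} and Lemma \ref{lem:counts}(i) give
\begin{equation}\label{eq:excess}
e_z(r,q)+e_z(s,p)=m(pq),\qquad e_z(p,r)+e_z(q,s)=m(rs).
\end{equation}
In particular, each of these four terms is at most $2$. Also $N(pr,qp)=d(p,q)+d(p,r)-d(r,q)$ by \eqref{eq:count}, and so
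\begin{equation}\label{eq:position}
2d_G(p,z)=N(pr,qp)+e_z(p,r)-e_z(r,q).
\end{equation}

Suppose that $r's'$ also forms a critical pair with $pq$, with common vertex $z'$, and that $p,r,r',q,s',s$ are in clockwise order. We claim that
\begin{equation}\label{eq:monotone}
e_z(r,q)\geq e_{z'}(r',q).
\end{equation}

First, $N(rr',qp)\geq K$. If $pq$ is a base, this follows by taking an exit from a gap in the arc $rr'$. If $pq$ is a wire, then the arcs $rr'$ and $qp$ both contain outer gaps, and we use (N1). Applying \eqref{eq:position} to $z$ and $z'$, we obtain
\[2d_G(p,z')-2d_G(p,z)\geq N(rr',qp)-4\geq0.\]
Thus $p,z,z',q$ occur in this order, possibly with coincidences, on the shortest path chosen for $pq$. Hence $d_G(z,q)+d_G(p,z')=d(p,q)+d_G(z,z')$, and
\begin{align*}
e_z(r,q)+e_{z'}(s',p)&=d_G(r,z)+d_G(z,z')+d_G(z',s')+d(p,q)-d(r,q)-d(s',p)\\
&\geq d(r,s')+d(p,q)-d(r,q)-d(s',p)\\
&=N(pr,qs')\geq m(pq).
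\end{align*}
The last inequality counts the twists of $pq$. Since $e_{z'}(s',p)=m(pq)-e_{z'}(r',q)$ by \eqref{eq:excess}, this proves \eqref{eq:monotone}.

Now let $u$ be an inner terminal of a site with base $ab$, let $uw$ be its wire, and let $z$ be the common vertex of this critical pair. Define
\[x(u)=e_z(a,u),\qquad y(u)=e_z(u,b).\]
By \eqref{eq:excess} these lie in the required ranges, and $e_z(b,w)=1-x(u)$. Applying \eqref{eq:monotone} with $pq=ab$ gives (A).

For (B), let $a'b'$ be the base at the site of $w$, and let $z'$ be its common vertex with the wire. The terminals $u,b,a',w,b',a$ are in clockwise order, so \eqref{eq:monotone} with $pq=uw$ gives
\[1-x(u)=e_z(b,w)\geq e_{z'}(a',w)=x(w).\]

Finally,
\[x(u)+y(u)=2d_G(u,z)+d(a,b)-d(a,u)-d(u,b)=2d_G(u,z)-N(au,ub).\]
As $d_G(u,z)$ is an integer, Lemma \ref{lem:counts}(ii) shows that the state is correct at every site.
\end{proof}

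\subsection{From solutions to discs}\label{sec:complete}
To apply Lemma \ref{lem:draw} we must control every node, and not only the critical ones. This is the purpose of the neutral strands. The metric $d$ depends only on the cyclic order of the terminals, so we are free to choose their positions.

\begin{lemma}\label{lem:geometry}The terminals can be placed so that every non-critical node lies on a straight chord whose ends are in the two gaps of a neutral strand.
\end{lemma}
\begin{proof}Let the sites occupy arcs of length $\varepsilon$ whose midpoints are equally spaced around the unit circle, and space the terminals of each site equally along its arc. We take $\varepsilon$ sufficiently small; implicit constants may depend on $F$ but not on $\varepsilon$. The \textit{cap} of a site is the closed region between its arc and its base. It has height $O(\varepsilon^2)$, whereas inner gaps have length $\Theta(\varepsilon)$.

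Let $z$ be a non-critical node. A chord through $z$ with its ends in gaps crosses the chords which define $z$, so the two gaps are automatically distinct. We distinguish three cases.

Suppose first that $z$ is in a cap but not on its base. The chord through $z$ parallel to the base has both ends in the interior of the arc of that site. After a small rotation about $z$, neither end is a terminal, and we have a strand of type (N1).

Next suppose that $z$ lies on a base. Then $z$ also lies on a chord $uv$, where $u$ is an inner terminal of this site and $v$ belongs to another site. Let $uw$ be the wire at $u$, and extend the segment $wz$ to a chord $wu'$. The point $u'$ lies on the arc of the site of $u$, and $u'\neq u$ because $z$ is not critical. Each of the chords $uv$ and $u'w$ joins this arc to the arc of another site, so meets the base at an angle bounded away from $0$. Consequently $u$ and $u'$ are both within $O(\varepsilon^2)$ of $z$, and so $u'$ lies in a gap beside $u$. Rotate $wu'$ slightly about $z$, so that the end at $w$ moves to the same side of the wire as $u'$. This gives a strand of type (N3).

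Finally, suppose that $z$ is in no cap. There is some $\eta>0$, independent of $\varepsilon$, such that any chord parallel to a base, outside its cap and within distance $\eta$ of it, has both ends in outer gaps. If $z$ is within $\eta$ of a base, we use such a chord. Otherwise the arc of each site subtends an angle $O(\varepsilon)$ at $z$, so some chord through $z$ misses all of these arcs. Either way we have a strand of type (N1).
\end{proof}

From now on the terminals are placed as in Lemma \ref{lem:geometry}.

\begin{lemma}\label{lem:complete}For any state, there is a drawing of $S$ in which every odd node lies on the base of a site where the state is not correct.
\end{lemma}
\begin{proof}We draw each twist of a line by rotating the line clockwise, through a very small angle, about one of its interior points which is not a node. Call this point the \textit{pivot}. The resulting chord ends in the right gaps and avoids all nodes.

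On a wire $uw$, put the pivot between $u$ and its critical node if $x(u)=1$, between $w$ and its critical node if $x(w)=1$, and between the two critical nodes otherwise. This is consistent by (B). On a base $ab$, the critical nodes $z_1,\ldots,z_k$ occur in the same order as $u_1,\ldots,u_k$. By (A), we can choose the $m(ab)$ pivots so that exactly $y(u_i)$ of them lie between $z_i$ and $b$, for each $i$.

We check the parity of $z_i$ by counting the strands which meet the segment $u_iz_i$. This segment divides the cap into two parts. A strand meeting it crosses the wire at $u_i$, and either has both ends in the site or also crosses the base. There are $N(au_i,u_ib)$ strands of the first kind, and all of them meet the segment, however they are drawn.

By Lemma \ref{lem:counts}(i), a strand of the second kind is a twist of the wire or of the base. The twist of the wire meets $u_iz_i$ exactly when $x(u_i)=1$. The part of a twist of the base which lies in the cap runs from the gap $au_1$ to its pivot, so meets $u_iz_i$ exactly when the pivot is between $z_i$ and $b$. By Lemma \ref{lem:counts}(ii), the total is congruent to $t(u_i)+x(u_i)+y(u_i)$ modulo $2$. Thus the critical nodes of every correct site are even, regardless of how the neutral strands are drawn.

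It remains to deal with the non-critical nodes. For each such node $z$, take a chord through $z$ as in Lemma \ref{lem:geometry}; after a small rotation about $z$ we may assume it contains no other node. There are fewer than $K$ nodes, so we may reserve for $z$ its own copy of the corresponding neutral strand. Draw this copy parallel and very close to the chord, on either side, and draw all unreserved neutral strands arbitrarily, avoiding the nodes. Moving the copy reserved for $z$ to the other side of its chord changes the parity of $z$ and of no other node. Doing so for each odd non-critical node completes the drawing.
\end{proof}

\subsection{Recognition is NP-complete}
We can now assemble the proof.

\begin{proof}[Proof of Theorem \ref{main:np}]
If a metric on $n$ points is the boundary metric of a disc, we may delete everything from that disc except the boundary and one shortest path between each pair of boundary vertices. What remains is a disc with $O(n^3)$ vertices and the same boundary metric. Hence the problem is in NP.

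If $F$ is $2$-colourable then there is a solution by Lemma \ref{lem:colour}, so $d$ is realised by a disc by Lemmas \ref{lem:complete} and \ref{lem:draw}. Conversely, if $d$ is realised by a disc then $F$ is $2$-colourable, by Lemmas \ref{lem:sound} and \ref{lem:colour}. By Lemma \ref{lem:cycle}, therefore, $F$ is $2$-colourable if and only if $d^*$ is the boundary metric of a disc.

The number of terminals is linear in the number of edges of $F$, and $\abs{S}=O(\abs{T}^6)$. Each strand contributes $1/2$ to the length of each of its two gaps, so the cycle $C$ has exactly $\abs{S}$ vertices. The definition of $S$ uses only the cyclic order of the terminals, and so $d^*$ can be computed from $F$ in polynomial time.
\end{proof}

\section{Local conditions}\label{sec:local}
We now turn to what can be learned by examining a few vertices at a time. In the bipartite case this gives a complete answer. The following is essentially known, and is included for comparison with Theorem \ref{main:np}.

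\begin{prop}\label{prop:even}Let $p\geq4$ be even. A metric $d$ on the cycle $v_1\cdots v_n$ is the boundary metric of a disc $p$-angulation if and only if it satisfies the four-point condition and $d(v_i,v_j)\equiv i-j\pmod2$ for all $i,j$.
\end{prop}
\begin{proof}A disc whose internal faces have even length is bipartite, so the conditions are necessary. If they hold then $n$ is even, and all multiplicities in the proof of Lemma \ref{lem:decomp} are even. Now apply Lemmas \ref{lem:draw} and \ref{lem:fill}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:threshold}]
By Lemma \ref{lem:fill}, the problems with $\delta\leq5$ or $p$ odd have the same yes-instances as that of Theorem \ref{main:np}. For $\delta\geq6$, run the algorithm of \cite[Section 5]{Has23} and check the degrees in the unique triangulation it finds, if there is one.

For even $p$, consider the graph formed by pairs at distance $1$. By the proof of \cite[Lemma 1.3]{Has23}, the boundary edges must be those edges for which deleting both ends leaves this graph connected. Reject the input unless it is integer-valued and these edges form a Hamilton cycle. Then apply Proposition \ref{prop:even}.
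\end{proof}

Without the parity assumption, an obstruction may involve arbitrarily many vertices. To show this we use a theorem of Erd\H{o}s and Hajnal \cite{EH66}: for every $g$ there is a $3$-uniform hypergraph which is not $2$-colourable and has no cycle of length at most $g$.

\begin{proof}[Proof of Theorem \ref{main:local}]
Apply the construction of Section \ref{sec:reduction} to such a hypergraph $F$ with $g=2k$. Then $d^*$ is a metric on the cycle $C$ which is not the boundary metric of a disc.

Given $k$ vertices of $C$, choose for each a gap whose path contains it. The terminals bounding these gaps belong to vertex sites and to the sites of at most $2k$ edges of $F$. These edges contain no cycle, so there is a colouring of the vertices of $F$ in which each of them receives both colours. Take the corresponding state from Lemma \ref{lem:colour}, and let $T'$ consist of the terminals of all sites where it is correct.

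In the drawing given by Lemma \ref{lem:complete}, the odd nodes lie on the bases of the other sites. No chord between terminals of $T'$ meets those bases, so the restriction $d'$ of $d$ to $T'$ is realised by a disc, by Lemma \ref{lem:draw}. Thus $(d')^*$ is a boundary metric, by Lemma \ref{lem:cycle}. The chosen gaps are also gaps of $T'$, and the distances between vertices on their paths are determined by the distances between the terminals bounding them. Hence $(d')^*$ and $d^*$ agree on the given vertices.
\end{proof}

On the other hand, we can remove all parity problems at small cost by discarding half of the strands and doubling the rest. This is the usual halving argument of discrepancy theory. We need Nikolov's bound for Tusn\'ady's problem \cite{Nik17}: any set of at most $n$ points in the plane can be coloured with two colours so that, in every axis-parallel rectangle, the numbers of points of the two colours differ by at most some integer $\Delta=O(\log^{3/2}n)$. We may assume that $\Delta\geq1$.

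\begin{proof}[Proof of Theorem \ref{main:approx}]
Regard all $n$ vertices as terminals and write $d=d_S$ by Lemma \ref{lem:decomp}. Each gap is an end exactly twice, so $S$ has $n$ strands. Number the gaps in order, and represent the strand joining gaps $i<j$ by the point $(i,j)$. The strands separating two given terminals are those with exactly one coordinate in some interval, and so are the points of two disjoint rectangles.

If a strand occurs twice, colour one copy red and one blue. Colour the remaining strands using Nikolov's theorem. The number of red strands separating $u$ and $v$ then differs from $d(u,v)$ by at most $\Delta$. Let $S'$ consist of two copies of each red strand together with, for each terminal, $2\Delta$ copies of the strand joining the gaps beside it. For $u\neq v$ we have
\[d(u,v)+\Delta\leq d_{S'}(u,v)\leq d(u,v)+3\Delta.\]
All multiplicities in $S'$ are even, so $d_{S'}$ is realised by a disc, by Lemma \ref{lem:draw}.

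Draw the original $n$-cycle through the terminals in the outer face of this disc. A path between terminals in the resulting disc $G$ splits into edges of the cycle and paths between terminals in the old disc. Each piece has length at least the $d$-distance between its ends, so $d\leq d_G\leq d+3\Delta$ on the boundary. Finally, triangulate $G$ using Lemma \ref{lem:fill}.
\end{proof}

We do not know whether the error in Theorem \ref{main:approx} has to grow with $n$. Wei \cite{Wei26} has shown that Nikolov's bound is of the right order, so an improvement cannot come from a better bound for Tusn\'ady's problem. However, our argument realises only systems of doubled strands, and so makes no real use of triangles.

\begin{question}Is there a constant $c$ such that every metric on a cycle satisfying the four-point condition is within $c$ of the boundary metric of a disc?
\end{question}

One natural class is not covered by Theorem \ref{main:threshold}. Haslegrave showed that non-positively curved discs with both triangular and quadrangular faces need not be determined by their boundary metrics. Our construction gives no control over curvature, and the complexity of recognising these metrics remains open.

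\end{document}
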